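\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\MM}{\mathbb M}
\newcommand{\spx}{\mathrm{sp}_x}

\begin{document}

\title{Linear and Shalika Periods for Irreducible Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

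\begin{abstract}
Let $F$ be a finite extension of $\mathbb Q_p$. To a symplectic representation of the Weil group of $F$ we attach a variety of commuting pairs of matrices, one skew-adjoint and one self-adjoint. We prove that each of its irreducible components gives an irreducible representation of $\GL_{2n}(F)$ with nonzero Shalika and linear periods. These representations need not be generic or unitary. We also give a necessary and sufficient condition, in terms of local intersection cohomology, for an arbitrary irreducible representation to have a Shalika period. It decides the existence of a linear period whenever the standard $L$-function is finite at $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $F$ be a finite extension of $\mathbb Q_p$, put $G_n=\GL_n(F)$, and fix a nontrivial character $\psi$ of $F$. A \emph{linear period} of a smooth representation of $G_{2n}$ is a nonzero linear form invariant under the block diagonal subgroup $G_n\times G_n$. A \emph{Shalika period} is a nonzero linear form that transforms by $\psi(\operatorname{tr}b)$ under the matrices
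$\left(\begin{smallmatrix}g&\\&g\end{smallmatrix}\right)\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)$.

Jacquet and Rallis \cite{JR} showed that on an irreducible representation both periods are unique, and that a Shalika period gives rise to a linear one. The basic problem is to determine the irreducible representations that carry them. It was solved by Matringe for generic representations \cite{Ma2,Ma3}. For linear periods it was also solved by Yang for unitary representations \cite{Ya} and by Sharma for $G_4$ \cite{Sha}. In the generic case the condition is that the Langlands parameter be symplectic. In general this does not suffice. If $\delta$ is a square-integrable representation of $G_d$, $d>1$, with orthogonal parameter, then the Speh representation $\mathrm{Sp}(\delta,2)$ has a symplectic parameter but no linear period \cite[Theorem 1.1]{Ya}. We study the problem for all irreducible representations.

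Write the parameter of an irreducible representation $\pi$ of $G_{2n}$ as a Weil--Deligne representation $(\lambda,x)$ on $\C^{2n}$. Put
\begin{align*}
X&=\{x\in\mathfrak{gl}_{2n}(\C): \mathrm{Ad}(\lambda(w))x=|w|\,x\ \text{ for all } w\in W_F\},\\
Y&=\{y\in\mathfrak{gl}_{2n}(\C): \mathrm{Ad}(\lambda(w))y=|w|^{-1}y\ \text{ for all } w\in W_F\}.
\end{align*}
The centralizer $\sG$ of $\lambda$ has finitely many orbits on $X$. They are in bijection, $\pi\leftrightarrow\cO_\pi$, with the irreducible representations having the given cuspidal support. The trace pairing identifies $Y$ with the dual of $X$. Lusztig's nilpotent variety
\[
\Lambda=\{(x,y)\in X\times Y:[x,y]=0\}
\]
is the union of the conormal bundles of the orbits. We call a point of $\Lambda$ \emph{regular} if it lies on only one irreducible component.

Suppose that $\lambda$ preserves a symplectic form, with adjoint $g\mapsto g^*$. Let $\sK\subset\sG$ be the stabilizer of the form, and put
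\[
X^+=\{x\in X:x^*=-x\},\qquad Z=\{(x,y)\in\Lambda: x^*=-x,\ y^*=y\}.
\]
Note the opposite signs. The variety $Z$ is the disjoint union of the sets $Z_\pi=\{(x,y)\in Z:x\in\cO_\pi\}$, and $Z_\pi$ is nonempty exactly when the parameter of $\pi$ is symplectic. Unlike $\Lambda$, the variety $Z$ need not be equidimensional, and one $Z_\pi$ may lie in the closure of another.

\begin{thm}\label{thm:main}
Let $(x,y)$ be a general point of an irreducible component of $Z$. Then the irreducible representation with parameter $(\lambda,x)$ has a Shalika period and a linear period. Equivalently, $\pi$ has both periods whenever $Z_\pi$ has nonempty interior in $Z$.
\end{thm}

For example, let $\rho$ be a self-dual cuspidal representation and take the cuspidal support $\{|\det|^{\pm1/2}\rho\}$. Then $\Lambda$ is the union of two lines and $Z$ is one of them. It selects the square-integrable representation if $\rho$ is orthogonal, and the Speh representation if $\rho$ is symplectic.

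The theorem has two consequences that are easy to apply. Let $d(\pi)$ be the order of the pole of $L(s,\pi,\wedge^2)$ at $s=1$ minus that of $L(s,\pi,\mathrm{Sym}^2)$ at $s=0$. Both factors are defined through the parameter.

\begin{cor}\label{cor:main}
Let $\pi$ be an irreducible representation of $G_{2n}$ with symplectic parameter. Then $\pi$ has a Shalika period and a linear period in each of the following cases.
\begin{enumerate}
\item One has $d(\pi')\le d(\pi)$ for every irreducible subquotient $\pi'$ of the standard module of $\pi$ whose parameter is symplectic.
\item The set $Z_\pi$ contains a regular point of $\Lambda$.
\end{enumerate}
\end{cor}

We deduce Theorem \ref{thm:main} from an exact criterion. By Lemma \ref{lem:reduction} it is enough to treat representations supported on one self-dual cuspidal line. Let $x\in X^+$ and let $\cO$ be an orbit that meets $X^+$. Cutting the cycle $\cO\cap X^+$ by a transversal slice at $x$ gives a class $c_x(\cO)$ in the stalk at $x$ of the intersection complex of $\overline{\cO}$. The construction, in \S\ref{ss:geo}, involves a choice that does not affect the following statement.

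\begin{thm}\label{thm:criterion}
Let $\pi$ be an irreducible representation of $G_{2n}$ supported on a self-dual cuspidal line. Then $\pi$ has a Shalika period if and only if its parameter is symplectic, say $(\lambda,x)$ with $x\in X^+$, and $c_x(\cO)=0$ for every orbit $\cO\ne\cO_\pi$ that meets $X^+$. If $L(s,\pi)$ is finite at $s=1/2$, the same condition is equivalent to the existence of a linear period.
\end{thm}

Two questions remain open. First, we conjecture that the converse of Theorem \ref{thm:main} holds for Shalika periods, but we prove only a special case (Proposition \ref{prop:converse}). Second, when $L(s,\pi)$ has a pole at $1/2$, our conditions are sufficient for a linear period but not necessary, as the trivial representation of $G_2$ shows.

\subsection{Remarks on the method of the proof}

The geometric lemma controls periods of induced representations, but it does not say whether a period descends to an irreducible quotient. We apply it instead to the space of compactly supported functions on the symmetric space, for all $n$ at once. This gives a recursion among modules over quiver Hecke algebras. We show that the recursion, together with self-duality and one fact in rank one, has a unique solution. A second solution is given by equivariant cohomology with supports in $X^+$. The two are therefore isomorphic, and Theorem \ref{thm:criterion} follows. For Theorem \ref{thm:main} we factor the classes $c_x(\cO)$ through a sheaf of vanishing cycles supported on $Z$. At a general point of a component this sheaf lives in one degree, and in that degree the stalk of the intersection complex is zero.

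Several ideas come from earlier work. A description of such function spaces on the dual side is predicted by relative Langlands duality \cite{BZSV}. Shtotland \cite{Sht} obtained one for $\GL_{2n}/\mathrm{Sp}_{2n}$, and \cite{CDMN} studies the duality for linear periods. Reduction to rank one is a standard device for spherical varieties \cite{Sa}. Lapid and M\'{\i}nguez \cite{LM1,LM2} proposed that the components of $\Lambda$ govern parabolic induction. Droschl \cite{Dr} proved cases of their conjectures by using the concentration of vanishing cycles in one degree. Theorem \ref{thm:main} is a counterpart of this picture for periods. Our parity arguments follow \cite{Ka,JMW}, and the orbit computations are taken from \cite{Of,Ya}.

Section \ref{s:prelim} collects known results and makes the reduction to one cuspidal line. Section \ref{s:systems} proves the uniqueness theorem, and Section \ref{s:two} constructs the two solutions. Section \ref{s:dist} proves the main results and gives examples.

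\section{Preliminaries}\label{s:prelim}

We write $\nu=|\det|$, and $\pi^\vee$ for the contragredient of $\pi$. Parabolic induction $\times$ and Jacquet functors are normalized. A cuspidal line is a set $\{\nu^k\rho:k\in\Z\}$ with $\rho$ cuspidal. Sheaves and cohomology have complex coefficients.

\subsection{Twisted linear periods}

Let $H_{p,q}=G_p\times G_q\subset G_{p+q}$. For $a\in\mathbb R$ let $\mu_a=\nu^a\otimes\nu^{-a}$, a character of $H_{p,q}$.

\begin{prop}\label{prop:known}
Let $\pi$ be an irreducible representation of $G_{2n}$.
\begin{enumerate}
\item A Shalika period of $\pi$ is unique up to a scalar. If one exists, then $\pi$ has a linear period and $\pi\cong\pi^\vee$.
\item If $L(s,\nu^a\pi)$ is finite at $s=1/2$, then $\Hom_{H_{n,n}}(\pi,\mu_a)$ is isomorphic to the space of Shalika functionals on $\pi$. This applies if $\nu^{-a-1/2}$ is not in the cuspidal support of $\pi$.
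\item If $\pi$ is square-integrable, then it has a Shalika period if and only if its parameter is symplectic.
\end{enumerate}
Moreover, if $\rho$ is a cuspidal representation of $G_{p+q}$ with $p+q>1$ and $\Hom_{H_{p,q}}(\rho,\mu_a)\neq0$, then $p=q$ and $\rho$ has a symplectic parameter.
\end{prop}

\begin{proof}
Part (1) is in \cite{JR}, and part (3) is in \cite{Ma1,Ma3}. By \cite[Theorem 3.1]{Gan}, the space $\Hom_{H_{n,n}}(\nu^a\pi,\nu^{2a}\otimes1)$ is the space of $\nu^{2a}$-twisted Shalika functionals on the full theta lift of $(\nu^a\pi)^\vee$. Under the hypothesis of (2) this lift is $\nu^a\pi$, by \cite[Corollary 1.5]{FSX}. Twisting by $\nu^{-a}$ gives (2). The last assertion follows from \cite[Proposition 3.9]{Ya} together with (1)--(3).
\end{proof}

\subsection{The geometric lemma}

Let $\cS^a_{p,q}$ be the representation of $G_{p+q}$ compactly induced from $\mu_{-a}$. Then $\Hom(\cS^a_{p,q},\pi^\vee)=\Hom_{H_{p,q}}(\pi,\mu_a)$. The next lemma is \cite[Theorem 5.2]{BZ} for the action of a maximal parabolic subgroup on $H_{p,q}\backslash G_{p+q}$. The stabilizers are described in \cite{Of}, and the orbits and modulus characters are computed in \cite[\S4.4 and Lemma 5.3]{Ya}.

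\begin{lem}\label{lem:geom}
Let $N=p+q$. The Jacquet module of $\cS^a_{p,q}$ for the Levi subgroup $G_k\times G_{N-k}$ has a finite filtration. Its pieces are indexed by the pairs $r,s\ge0$ for which $e=k-r-s$, $p+s-k$ and $q+r-k$ are nonnegative. The piece $(r,s)$ is parabolically induced from the representation
\[
\cS_{r,s}^{\,a+(p-q+s-r)/2}\otimes C_c^\infty(G_e)\otimes\cS_{p+s-k,\,q+r-k}^{\,a+(s-r)/2}
\]
of $(G_{k-e}\times G_e)\times(G_e\times G_{N-k-e})$. The piece with the largest $e$ is a subrepresentation.
\end{lem}

\begin{lem}\label{lem:reduction}
Let $\pi=\pi_1\times\pi_2$ be an irreducible representation of $G_{2n}$.
\begin{enumerate}
\item Suppose that $\pi_1$ and $\pi_2^\vee$ have disjoint cuspidal supports. Then $\pi$ has a Shalika period if and only if $\pi_1$ and $\pi_2$ have even degrees and have Shalika periods.
\item Suppose that $\pi_1$ and $\pi_2$ are supported on cuspidal lines $\mathcal L$ and $\mathcal L^\vee$, with $\mathcal L\ne\mathcal L^\vee$. Then $\pi$ has a Shalika period if and only if $\pi_2\cong\pi_1^\vee$.
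\end{enumerate}
\end{lem}

\begin{proof}
Take $a$ outside a countable set depending on $\pi$. By Proposition \ref{prop:known}(2) and Frobenius reciprocity, we must compute the maps from the Jacquet module of $\cS^a_{n,n}$ to $\pi_1^\vee\otimes\pi_2^\vee$. A piece with no irreducible subquotient of the same cuspidal support has neither homomorphisms nor extensions to this representation, so it may be discarded.

In (1), the hypothesis discards the pieces with $e>0$. The central character of $\pi_1$ discards those with $e=0$ and $r\ne s$. At most the piece $\cS^a_{r,r}\otimes\cS^a_{n-r,n-r}$ remains.

For (2), we claim that if $r+s>0$ and $b\in a+\frac12\Z$, then no irreducible subquotient of $\cS^b_{r,s}$ is supported on $\mathcal L$, or on $\mathcal L^\vee$. Apply Lemma \ref{lem:geom} to $\cS^b_{r,s}$, with $k$ the degree of the members of $\mathcal L$. The piece with $e=k$ would put a dual pair in the support. By Proposition \ref{prop:known}, a piece with $e=0$ would put in it a self-dual cuspidal representation, or a character $\nu^c$ with $c\in\pm a+\frac12\Z$. All three are impossible, which proves the claim. So at most the piece $C_c^\infty(G_n)$ remains.
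\end{proof}

\subsection{Quiver Hecke algebras}

Until \S\ref{ss:vc} we fix a self-dual cuspidal line. It has the form $\{\nu^i\rho:i\in I\}$, where $\rho$ is a self-dual cuspidal representation of $G_d$ and $I$ is $\Z$ or $\frac12+\Z$. Put $\epsilon=1$ if the parameter of $\rho$ is symplectic, and $\epsilon=-1$ if it is orthogonal. We write a cuspidal support as $\beta=\sum_i\beta_i\alpha_i$, where $\alpha_i$ stands for $\nu^i\rho$, and put $m=\sum_i\beta_i$. A \emph{word} is a sequence $\mathbf i=(i_1,\dots,i_m)$ with $\sum_k\alpha_{i_k}=\beta$.

Let $R_\beta$ be the quiver Hecke algebra of type $A_\infty$ \cite{KL,Ro}, completed along its grading. It has generators $e(\mathbf i)$, $u_1,\dots,u_m$ and $\tau_1,\dots,\tau_{m-1}$. We write $\circ$ for induction of modules, and we use the following facts.

\begin{enumerate}
\item[(R1)] Suppose $i_k\ne i_{k+1}$. On $e(\mathbf i)$, the element $\tau_k$ interchanges $u_k$ and $u_{k+1}$. Its square is $\pm(u_k-u_{k+1})$ if $|i_k-i_{k+1}|=1$, and is $1$ otherwise.
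\item[(R2)] Suppose $i_k=i_{k+1}$. On $e(\mathbf i)$ we have $\tau_k^2=0$ and $\tau_ku_{k+1}-u_k\tau_k=1$. The element $\tau_k(u_k-u_{k+1})+1$ is invertible and interchanges $u_k$ and $u_{k+1}$.
\item[(R3)] The algebra $R_\beta$ is finite over its center $\mathfrak Z_\beta$. The center consists of the power series in $\beta_i$ variables of label $i$, for each $i$, that are symmetric within each label. Let $\delta_\beta\in\mathfrak Z_\beta$ be the product of the differences of variables with adjacent labels. Then $R_\beta[\delta_\beta^{-1}]$ is a matrix algebra of size $m!$ over $\mathfrak Z_\beta[\delta_\beta^{-1}]$.
\end{enumerate}
For the last assertion, note that all $e(\mathbf i)$ become equivalent after inverting $\delta_\beta$, and that for a weakly increasing word $e(\mathbf i)R_\beta e(\mathbf i)$ is a tensor product of nil-Hecke algebras.

The Bernstein block of $G_{dm}$ attached to $\rho^{\otimes m}$ is the category of modules over an affine Hecke algebra, compatibly with parabolic induction \cite{BuK,He,Roc}. Its completion at $\beta$ is $R_\beta$, by \cite{Lu1} and \cite{BK,Ro}; see also \cite{Gu}. Completion thus gives an exact functor $\Pi\mapsto\widehat\Pi_\beta$, defined on the representations whose component in this block is finitely generated. It has the following properties.
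\begin{itemize}
\item It identifies the irreducible quotients of $\Pi$ of support $\beta$ with the simple quotients of $\widehat\Pi_\beta$.
\item Jacquet functors correspond to restriction. By second adjointness, $\Pi_2\times\Pi_1$ therefore corresponds to $\widehat\Pi_1\circ\widehat\Pi_2$.
\item The module $R_{\alpha_i}=\C[[u]]$ corresponds to the formal family $\nu^{i+u}\rho$.
\end{itemize}

\subsection{Sheaves on the variety of parameters}\label{ss:sheaves}

Let $\sV=\bigoplus_i\sV_i$ with $\dim\sV_i=\beta_i$. The support $\beta$ corresponds to $\lambda=\bigoplus_i\phi_\rho|\cdot|^i\otimes\sV_i$, where $\phi_\rho$ is the parameter of $\rho$. So $\sG=\prod_i\GL(\sV_i)$, and $X$ and $Y$ are the spaces of endomorphisms of $\sV$ of degree $1$ and $-1$.

Consider the pairs consisting of $x\in X$ and a complete $x$-stable graded flag whose $k$-th step has degree $i_k$. Let $\cP_{\mathbf i}$ be the direct image on $X$ of the constant sheaf on this variety, and put $\cP_\beta=\bigoplus_{\mathbf i}\cP_{\mathbf i}$. By \cite{VV}, $R_\beta$ is the completion of $\Ext^*_{\sG}(\cP_\beta,\cP_\beta)$, which lies in even degrees. Up to a common sign, $u_k$ is the Chern class of the $k$-th step. We have
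\[
\cP_\beta=\bigoplus_\cO L_\cO\otimes\IC_\cO,
\]
where the $L_\cO$ are the simple $R_\beta$-modules. The module $L_{\cO_\pi}$ corresponds to $\pi$, since the two are the heads of corresponding standard modules \cite{Ka}, \cite[Chapter 8]{CG}. The stalks and costalks of $\IC_\cO$ lie in degrees congruent to $\dim\cO$ modulo $2$ \cite{Lu2}. Each stabilizer $\sG_x$ is connected, and its reductive part is a product of general linear groups.

We call $\beta$ \emph{symmetric} if $\beta_i=\beta_{-i}$ for all $i$ and, when $\epsilon=-1$, the number $m$ is even. This is the condition for $\lambda$ to preserve a symplectic form. Such a form amounts to an $\epsilon$-symmetric form on $\sV$ that pairs $\sV_i$ perfectly with $\sV_{-i}$.

We call an orbit $\cO$ \emph{symplectic} if $\cO^+=\cO\cap X^+$ is nonempty. In that case $\cO^+$ is a single $\sK$-orbit. For $x\in\cO^+$, the inclusion $\sK_x\subset\sG_x$ is, on reductive parts, a product of the standard inclusions
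\[
\GL_k\subset\GL_k\times\GL_k,\qquad \mathrm O_k\subset\GL_k,\qquad\mathrm{Sp}_{2k}\subset\GL_{2k};
\]
see \cite[\S\S3, 4 and 8]{GGP}. It follows that
\begin{equation}\label{eq:onto}
H^*_{\sG_x}(\mathrm{pt})\longrightarrow H^*_{\sK_x}(\mathrm{pt})\quad\text{is surjective.}
\end{equation}

\section{Period Systems}\label{s:systems}

\subsection{Definition and basic facts}

For an $R_\beta$-module $M$ put $E_iM=\bigoplus_{i_1=i}e(\mathbf i)M$. This is a module over $R_{\beta-\alpha_i}[[u_1]]$. By (R2),
\begin{equation}\label{eq:nil}
u_1E_iM=0\quad\Longrightarrow\quad E_iE_iM=0.
\end{equation}
Indeed, on $E_iE_iM$ we then have $\tau_1u_2=1$ and $\tau_1^2=0$. We call $i$ \emph{special} if $i=0$ and $\epsilon=1$.

\begin{defn}
A \emph{period system} is a family of finitely generated $R_\beta$-modules $M_\beta$, with $M_0=\C$, that satisfies the following conditions. We put $M_\beta=0$ if some $\beta_i$ is negative.
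\begin{enumerate}
\item[(P1)] For all $\beta$ and $i$ there is an exact sequence of $R_{\beta-\alpha_i}[[u_1]]$-modules
\[
0\to M_{\beta-\alpha_i-\alpha_{-i}}\circ R_{\alpha_{-i}}\to E_iM_\beta\to Q_i\to0.
\]
On the first term, $u_1$ acts as $-u\in R_{\alpha_{-i}}$. If $i$ is special, then $Q_i=M_{\beta-\alpha_0}$, with $u_1$ acting by zero. Otherwise $Q_i=0$.
\item[(P2)] Every simple quotient of $M_\beta$ corresponds to a self-dual representation.
\item[(P3)] If $I=\frac12+\Z$ and $\beta=\alpha_{1/2}+\alpha_{-1/2}$, then the square-integrable representation is a quotient of $M_\beta$ if and only if $\epsilon=-1$.
\end{enumerate}
We denote the image of the first term of (P1) by $T_iM_\beta$.
\end{defn}

By (P1) and induction on $m$, we have $M_\beta=0$ unless $\beta$ is symmetric. Let $\beta$ be symmetric, and put $l=\lfloor m/2\rfloor$ and $\tilde A=\C[[z_1,\dots,z_l]]$. Choose $m$ \emph{letters}, each consisting of a label and a value, whose labels add up to $\beta$. There are $2l$ \emph{paired} letters
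\[
(j_k,z_k),\quad(-j_k,-z_k)\qquad(1\le k\le l),
\]
and, if $m$ is odd, one more letter $(0,0)$. Evaluation at the letters gives a map $\mathfrak Z_\beta\to\tilde A$, under which $\delta_\beta$ is nonzero. Its image $A=A_\beta$ is the ring of invariants of the signed permutations of the $z_k$ that preserve the set of letters. It is a power series ring.

Suppose that a paired letter has label $i$, and put $A^{(i)}=A_{\beta-\alpha_i-\alpha_{-i}}[[u_1]]$. This is the ring of invariants of the stabilizer of that letter. So it is finite over $A$, of degree equal to the number $n_i$ of paired letters with label $i$. It is also a quotient of $\mathfrak Z_{\beta-\alpha_i}[[u_1]]$.

\begin{lem}\label{lem:tf}
Let $\beta$ be symmetric. Then $\mathfrak Z_\beta$ acts on $M_\beta$ through $A$, and $M_\beta$ is a torsion-free $A$-module of rank $m!$. Its generic fibre is the unique simple module over $R_\beta\otimes\operatorname{Frac}A$, and every $e(\mathbf i)$ is nonzero on it.
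\end{lem}

\begin{proof}
We use induction on $m$. As an $A^{(i)}$-module, $T_iM_\beta$ is a sum of $m-1$ copies of $M_{\beta-\alpha_i-\alpha_{-i}}[[u_1]]$. So it is torsion-free of rank $(m-1)!$. Let $i$ be special. If $m$ is odd, then $Q_i$ is torsion-free of rank $(m-1)!$ over $A_{\beta-\alpha_0}=A$. If $m$ is even, then $Q_i$ is a torsion $A$-module.

Let $\mathfrak p_0$ be the kernel of $\mathfrak Z_\beta\to A$. Since $\sum n_i=2l$, the localization of $M_\beta$ at $\mathfrak p_0$ has length $m!$ over the center. By (R3) it is simple, and so it is killed by $\mathfrak p_0$. It remains to show that the kernel $N$ of the localization map is zero.

We have $N\cap T_iM_\beta=0$, so $E_iN$ embeds in $Q_i$. Hence $E_iN=0$, except possibly when $i$ is special and $\beta_0$ is even and positive. In that case $E_0N$ is a submodule of $M_{\beta-\alpha_0}$, and $E_0E_0N=0$ by \eqref{eq:nil}. By induction, a nonzero submodule of $M_{\beta-\alpha_0}$ has the full generic fibre, and so is not killed by $E_0$. Thus $E_iN=0$ for all $i$, and $N=0$.
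\end{proof}

\begin{lem}\label{lem:gen}
If $m\ge2$, then $M_\beta$ is generated by the subspaces $T_iM_\beta$.
\end{lem}

\begin{proof}
Otherwise $M_\beta$ has a simple quotient $L$ in which these subspaces vanish. Then $E_iL=0$ unless $i$ is special, and $E_0L$ is a nonzero quotient of $M_{\beta-\alpha_0}$ killed by $u_1$. Let $L'$ be a simple quotient of $E_0L$. By \eqref{eq:nil}, $E_0L'=0$. The representations $\pi$ and $\pi'$ that correspond to $L$ and $L'$ are self-dual by (P2). Frobenius reciprocity gives $\pi\hookrightarrow\rho\times\pi'$.

Since $E_0L'=0$, the formula for Jacquet modules of a product gives $E_0(\rho\times\pi')=L'$. So $\pi$ occurs once in $\rho\times\pi'$, and it is the only constituent not killed by $E_0$. By Frobenius reciprocity no irreducible subrepresentation is killed by $E_0$, so $\pi$ is the socle. Taking contragredients, we see that $\pi$ is also a quotient. Therefore $\pi=\rho\times\pi'$.

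As $m\ge2$, there is $j$ with $E_jL'\ne0$, and necessarily $j\neq 0$. Then $E_jL=E_j(\rho\times\pi')\ne0$, a contradiction.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
If $(M_\beta)$ and $(M'_\beta)$ are period systems, then $M_\beta\cong M'_\beta$ for every $\beta$.
\end{thm}

\begin{proof}
We use induction on $m$. We may assume that $\beta$ is symmetric and, by (P1), that $m\ge2$. Write $M=M_\beta$ and $M'=M'_\beta$.

First let $\beta=\alpha_{1/2}+\alpha_{-1/2}$. The two spaces $e(\mathbf i)M$ are free of rank one over $A=\C[[z]]$. By (R1), the two maps $\tau_1$ between them have product $\pm2z$, so exactly one of them is an isomorphism. This leaves two isomorphism classes of modules, with different simple heads, and (P3) selects one. We exclude this $\beta$ from now on.

By Lemma \ref{lem:tf} we may regard $M$ and $M'$ as lattices in the same generic fibre $\mathcal I$. Let $i$ be the label of a paired letter. Both $T_iM$ and $T_iM'$ have generic fibre $u_1E_i\mathcal I$. This space has dimension $(m-1)!$ over $\operatorname{Frac}A^{(i)}$. By (R3), its endomorphisms as an $R_{\beta-\alpha_i}[[u_1]]$-module are the elements of that field. By induction $T_iM\cong T_iM'$, and hence
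\[
T_iM'=g_i\,T_iM\qquad\text{for some }g_i\in(\operatorname{Frac}A^{(i)})^\times.
\]

\emph{Claim.} For each prime $\mathfrak p=(\varpi)$ of height one in $A$ there is an integer $v$, independent of $i$, such that $\varpi^{-v}g_i$ is a unit at every prime of $A^{(i)}$ above $\mathfrak p$.

The claim implies the theorem. Indeed, $A$ is factorial and the $A^{(i)}$ are normal. So after multiplying $M'$ by an element of $\operatorname{Frac}A$ we have $T_iM'=T_iM$ for all $i$. Then $M'=M$ by Lemma \ref{lem:gen}.

\emph{Case A: $\delta_\beta\notin\mathfrak p$.} By (R3), $M_{\mathfrak p}$ and $M'_{\mathfrak p}$ are lattices over a matrix algebra over a discrete valuation ring. Hence $M'_{\mathfrak p}=\varpi^vM_{\mathfrak p}$ for some $v$. If $i$ is not special, then $T_iM=E_iM$. If $i$ is special and $m$ is odd, then $Q_i$ is torsion-free, so $T_iM=E_iM\cap u_1E_i\mathcal I$. The same formulas hold for $M'$, and the claim follows for these $i$.

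Let $i$ be special and $m$ even. Then $E_i\mathcal I=u_1E_i\mathcal I$. The modules $g_i(T_iM)_{\mathfrak p}$ and $\varpi^v(T_iM)_{\mathfrak p}$ are $A^{(i)}_{\mathfrak p}$-sublattices of $(E_iM')_{\mathfrak p}$. By (P1) and induction their quotients are isomorphic. Comparing lengths at each prime above $\mathfrak p$ proves the claim.

\emph{Case B: $\delta_\beta\in\mathfrak p$.} Let $\tilde{\mathfrak p}$ be a prime of $\tilde A$ above $\mathfrak p$. Call two letters \emph{linked} if their labels differ by $1$ and their values agree modulo $\tilde{\mathfrak p}$. Some two letters are linked, and there are three possibilities.
\begin{enumerate}
\item[(i)] $\tilde{\mathfrak p}=(z_k\pm z_{k'})$ with $k\neq k'$. There are exactly two linked pairs of letters, and they are disjoint.
\item[(ii)] $\tilde{\mathfrak p}=(z_k)$ and $j_k=\pm\frac12$. There is exactly one linked pair. Here $l\ge2$, because of the case excluded above.
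\item[(iii)] $\tilde{\mathfrak p}=(z_k)$, $j_k=\pm1$, and $m$ is odd. No two paired letters are linked.
\end{enumerate}
In each case the letters remain distinct modulo $\tilde{\mathfrak p}$. Moreover, the graph on the paired letters whose edges are the unlinked pairs is connected.

Put $B=\tilde A_{\tilde{\mathfrak p}}$. Since the letters remain distinct, $\varpi$ is a uniformizer of $B$, and $A^{(i)}\otimes_AB$ is a product of copies of $B$ indexed by the paired letters $\xi$ of label $i$. Let $v(\xi)$ be the valuation of $g_i$ in the factor $\xi$. For the same reason, the joint eigenspaces of the $e(\mathbf i)$ and the $u_k$ give a decomposition
\[
M\otimes_AB=\bigoplus_\omega M(\omega),
\]
where $\omega$ runs over the $m!$ orderings of the letters. By (R1) and (R2) all $M(\omega)$ have the same rank, which is therefore one. The same holds for $M'$, so $M'(\omega)=\varpi^{v(\omega)}M(\omega)$ for some integers $v(\omega)$.

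By (R1) and (R2), $v(\omega)$ does not change when two adjacent unlinked letters are interchanged. Suppose that $\omega$ begins with a paired letter $\xi$ of label $i$. Then $M(\omega)\subset T_iM\otimes_AB$: if $i$ is special, the value of $\xi$ is a unit of $B$, whereas $u_1$ kills $Q_i$. Hence $v(\omega)=v(\xi)$. It follows that $v(\xi)=v(\xi')$ for unlinked paired letters $\xi$ and $\xi'$. By connectedness $v(\xi)$ is constant, which is the claim.
\end{proof}

\section{Two Period Systems}\label{s:two}

\subsection{Functions on the symmetric space}

Fix $a=1/4$. If $dm=2n$, let $M^{\mathrm{an}}_\beta$ be the completion of $\cS^a_{n,n}$ at $\beta$. If $dm$ is odd, put $M_\beta^{\mathrm{an}}=0$. The completion is defined because the relevant Bernstein component of every $\cS^b_{p,q}$ is finitely generated. This follows by induction on $m$ from Lemma \ref{lem:geom} with $k=d$, since the cuspidal multiplicities are finite by Proposition \ref{prop:known}.

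\begin{prop}\label{prop:an}
The modules $M_\beta^{\mathrm{an}}$ form a period system. Their simple quotients are the irreducible representations with a Shalika period.
\end{prop}

\begin{proof}
No character $\nu^c$ with $c\in\frac14+\frac12\Z$ lies on our cuspidal line. So Proposition \ref{prop:known} gives the second assertion, as well as (P2) and (P3).

For (P1), apply Lemma \ref{lem:geom} with $k=d$ and complete the first factor at $\nu^i\rho$. Only $e=d$ and $e=0$ can contribute. The piece with $e=d$ is a subrepresentation, and it is induced from $C_c^\infty(G_d)\otimes\cS^a_{n-d,n-d}$. The completion of $C_c^\infty(G_d)$ is the formal family $\nu^{i+u_1}\rho\otimes\nu^{-i-u_1}\rho$. So this piece gives the first term of (P1).

By Proposition \ref{prop:known} and the choice of $a$, a piece with $e=0$ contributes only if $r=s=d/2$ and $i$ is special. It is then $\cS^a_{r,r}\otimes\cS^a_{n-r,n-r}$. The center of $G_d$ acts trivially on $\cS^a_{r,r}$, so the completion of $\cS^a_{r,r}$ at $\rho$ is a multiple of $\rho$, with $u_1=0$. The multiplicity is one by Proposition \ref{prop:known}. This gives $Q_i$.
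\end{proof}

\subsection{Cohomology with supports in $X^+$}\label{ss:geo}

Let $\beta$ be symmetric and let $\iota:X^+\to X$ be the inclusion. For a $\sG$-equivariant constructible complex $\cG$ on $X$ put
\[
\MM(\cG)=H^*_{\sK}(X^+,\iota^!\cG).
\]
Let $M_\beta^{\mathrm{geo}}$ be the completion of $\MM(\cP_\beta)$. It is a finitely generated $R_\beta$-module. For other $\beta$ put $M_\beta^{\mathrm{geo}}=0$.

Let $x\in X^+$. Choose a complement $D$ to $[\operatorname{Lie}\sG,x]$ in $X$ that is stable under $*$. Write $D=D^+\oplus D^-$, where $D^+$ is skew-adjoint and $D^-$ is self-adjoint. Put $\Sigma=x+D$ and $\Sigma^+=x+D^+$. The action maps $\sG\times\Sigma\to X$ and $\sK\times\Sigma^+\to X^+$ are submersions near $(1,x)$. So near $x$, the $*$-restriction and the $!$-restriction of an equivariant complex to either slice agree up to an even shift. Ignoring that shift, we get a map
\begin{equation}\label{eq:sp}
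\spx:\ \MM(\cG)\longrightarrow H^*(\iota^!\cG)_x\cong H^*\big(R\Gamma_{\Sigma^+}(\cG|_\Sigma)\big)_x\longrightarrow H^*(\cG)_x .
\end{equation}
The last arrow forgets supports. The map $\spx$ is natural in $\cG$.

Filter $X$ by closed unions of orbits, adding one orbit at a time. Let $j:\cO\to X$ be the inclusion of an orbit. By the parity properties in \S\ref{ss:sheaves}, $j^!\IC_{\cO'}$ and $j^*\IC_{\cO'}$ are sums of shifted constant sheaves. So the contribution of $\cO$ to $\MM(\IC_{\cO'})$ is zero unless $\cO$ is symplectic. If $x\in\cO^+$, it is, up to an even shift,
\begin{equation}\label{eq:piece}
H^*_{\sK_x}(\mathrm{pt})\otimes H^*(j^!\IC_{\cO'})_x .
\end{equation}
All these groups lie in degrees of the same parity. Hence the long exact sequences of the filtration break into short exact sequences. The same is true for the groups $\Ext^*_\sG(\IC_\cO,\IC_{\cO'})$. We draw two conclusions.

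First, for each symplectic orbit $\cO$ we can choose a homogeneous class $m_\cO\in\MM(\IC_\cO)$ that restricts to the fundamental class of $\cO^+$. We define
\[
c_x(\cO)=\spx(m_\cO)\in H^*(\IC_\cO)_x.
\]
If $x\in\cO^+$, this stalk is $\C$ and $c_x(\cO)=1$. Second, the restriction maps
\begin{equation}\label{eq:ext}
\begin{aligned}
\Ext^*_\sG(\IC_\cO,\IC_{\cO'})&\to\Ext^*_\sG(j^*\IC_\cO,j^!\IC_{\cO'}),\\
\Ext^*_\sG(\IC_{\cO'},\IC_{\cO})&\to\Ext^*_\sG(j^*\IC_{\cO'},j^*\IC_\cO)
\end{aligned}
\end{equation}
are surjective.

\begin{prop}\label{prop:head}
The module $L_\cO$ is a quotient of $M^{\mathrm{geo}}_\beta$ if and only if $\cO$ is symplectic and, for $x\in\cO^+$, we have $c_x(\cO')=0$ for all symplectic orbits $\cO'\ne\cO$.
\end{prop}

\begin{proof}
The classes $h\,m_\cO$, with $h\in\Ext^*_\sG(\IC_\cO,\IC_{\cO'})$, are supported on $\overline\cO$. By \eqref{eq:onto} and the first map in \eqref{eq:ext}, their images span the piece \eqref{eq:piece}. Hence, for any choice of the classes $m_{\cO'}$ and any orbit $\cO$,
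\begin{equation}\label{eq:span}
\MM(\IC_\cO)=\sum_{\cO'\text{ symplectic}}\Ext^*_\sG(\IC_{\cO'},\IC_\cO)\,m_{\cO'}.
\end{equation}
Let $J_\cO$ be the part of this sum that comes from $\Ext^{>0}$. The algebra $\bigoplus\Ext^*_\sG(\IC_{\cO'},\IC_\cO)$ is nonnegatively graded, and its degree zero part is spanned by the identity maps. Its completion is Morita equivalent to $R_\beta$. So $L_\cO$ is a quotient of $M_\beta^{\mathrm{geo}}$ if and only if $J_\cO\ne\MM(\IC_\cO)$. By \eqref{eq:span}, this requires $\cO$ to be symplectic. Let $x\in\cO^+$.

Suppose that $c_x(\cO')=0$ for all symplectic $\cO'\ne\cO$. By naturality, $\spx$ kills the terms of \eqref{eq:span} with $\cO'\neq\cO$. It also kills $\Ext^{>0}_\sG(\IC_\cO,\IC_\cO)\,m_\cO$, because $(\IC_\cO)_x$ lies in a single degree. So it kills $J_\cO$. As $\spx(m_\cO)=1$, we have $m_\cO\notin J_\cO$.

Conversely, suppose that $c_x(\cO')\ne0$ for some $\cO'\ne\cO$. By the second map in \eqref{eq:ext}, there is a homogeneous $h\in\Ext^{>0}_\sG(\IC_{\cO'},\IC_\cO)$ with $\spx(h\,m_{\cO'})=1$. Then $h\,m_{\cO'}$ restricts to the fundamental class of $\cO^+$, so it is a permissible choice of $m_\cO$. With this choice, \eqref{eq:span} gives $J_\cO=\MM(\IC_\cO)$.
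\end{proof}

\begin{prop}\label{prop:geo}
The modules $M_\beta^{\mathrm{geo}}$ form a period system.
\end{prop}

\begin{proof}
Proposition \ref{prop:head} gives (P2). It also gives (P3), since the open orbit for $\alpha_{1/2}+\alpha_{-1/2}$ is symplectic exactly when $\epsilon=-1$. We prove (P1) before completion. At the same time we show, by induction on $m$, that $\MM(\cP_\beta)$ lies in even degrees. Even shifts are ignored.

Write $\mathfrak X_\beta=X/\sG$ and $\mathfrak X^+_\beta=X^+/\sK$ for the quotient stacks. Put $\gamma=\beta-\alpha_i$ and $\beta'=\gamma-\alpha_{-i}$. Let $\mathfrak F$ be the quotient by $\sK$ of the variety of pairs $(x,\ell)$, where $x\in X^+$ and $\ell\subset\sV_i$ is a line killed by $x$. Let $\kappa:\mathfrak F\to\mathfrak X_\gamma$ send such a pair to $\sV/\ell$. By proper base change,
\[
E_i\MM(\cP_\beta)=H^*(\mathfrak F,\kappa^!\cP_\gamma).
\]
Here $R_\gamma$ acts through $\cP_\gamma$, and $u_1$ acts by the Chern class of $\ell$. Let $\mathfrak F_0$ be the closed substack where $\ell$ is isotropic.

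The complement of $\mathfrak F_0$ is empty unless $i$ is special. On it we have $\sV=\ell\oplus\ell^\perp$, and $x$ preserves both summands. So the complement is $\mathfrak X_\gamma^+\times B\mathrm O_1$. It contributes $\MM(\cP_\gamma)$, with $u_1=0$.

To treat $\mathfrak F_0$, consider the diagram
\[
\mathfrak X_\gamma\xleftarrow{\ q\ }\mathfrak E\xrightarrow{\ p\ }\mathfrak X_{\beta'}\times\mathfrak X_{\alpha_{-i}},
\]
where $\mathfrak E$ classifies objects of $\mathfrak X_\gamma$ with a subobject of dimension $\beta'$. The inclusion $\ell^\perp/\ell\subset\sV/\ell$ defines a map
\[
\mathfrak F_0\to\mathfrak E\times_{\mathfrak X_{\beta'}}\mathfrak X^+_{\beta'}.
\]
Split $\sV$ as $\ell\oplus(\ell^\perp/\ell)\oplus\ell^*$. A skew-adjoint operator that kills $\ell$ is determined by its action on $\sV/\ell$ together with its component $\ell^*\to\ell$, and this component ranges over a vector space. The map of structure groups is surjective with unipotent kernel. So the displayed map is smooth with contractible fibres, and it does not change cohomology. By base change, $\mathfrak F_0$ contributes
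\[
H^*\big(\mathfrak X^+_{\beta'}\times\mathfrak X_{\alpha_{-i}},\ \iota^!\mathcal R\big),\qquad\mathcal R=p_*q^!\cP_\gamma.
\]
Put $\cP'=\cP_{\beta'}\boxtimes\cP_{\alpha_{-i}}$. By \cite[\S9.2]{Lu3} and Verdier duality, $\mathcal R$ is a direct sum of shifts of summands of $\cP'$. So composition of morphisms identifies the contribution with
\[
\Ext^*(\cP',\mathcal R)\otimes_{\Ext^*(\cP',\cP')}\big(\MM(\cP_{\beta'})\otimes\C[u]\big).
\]
By adjunction $\Ext^*(\cP',\mathcal R)=\Ext^*(q_*p^*\cP',\cP_\gamma)$, and $q_*p^*\cP'$ is the sum of the $\cP_{\mathbf i}$ over the words ending in $-i$. The contribution is therefore the induced module $\MM(\cP_{\beta'})\circ\C[u]$. The variable $u$ is the Chern class of $\sV/\ell^\perp\cong\ell^*$, so $u=-u_1$.

Both contributions lie in even degrees, by induction. So the long exact sequence of $\mathfrak F_0\subset\mathfrak F$ is the short exact sequence (P1).
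\end{proof}

\section{Distinction of Irreducible Representations}\label{s:dist}

\subsection{The exact criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Theorem \ref{thm:unique} and Propositions \ref{prop:an} and \ref{prop:geo}, we have $M^{\mathrm{an}}_\beta\cong M^{\mathrm{geo}}_\beta$. Propositions \ref{prop:an} and \ref{prop:head} describe the simple quotients of the two sides. This gives the assertion on Shalika periods. The assertion on linear periods is Proposition \ref{prop:known}(2) with $a=0$.
\end{proof}

\subsection{Vanishing cycles}\label{ss:vc}

Let $f$ be a holomorphic function on a complex manifold, and let $\mathcal F$ be a perverse sheaf. The complex
\[
\Phi_f\mathcal F=\big(R\Gamma_{\{\operatorname{Re}f\ge0\}}\mathcal F\big)\big|_{f^{-1}(0)}
\]
is the sheaf of vanishing cycles. It is perverse, and its stalk at $z$ is zero unless $df(z)$ lies in the singular support of $\mathcal F$. See \cite[\S5.1, \S8.6, Exercise VIII.13 and \S10.3]{KS}.

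\begin{prop}\label{prop:vanish}
Suppose that $(x,y)$ lies in the interior of $Z_\pi$ in $Z$. Then $\spx$ is zero on $\MM(\IC_\cO)$ for every orbit $\cO\ne\cO_\pi$.
\end{prop}

\begin{proof}
Shrink $\Sigma$ to a small neighbourhood of $x$, so that it is transversal to all orbits and $\Sigma\cap\cO_\pi=\{x\}$. The complex $\cG=\IC_\cO|_\Sigma[-\dim\cO_\pi]$ is perverse. Since $\cO\ne\cO_\pi$, the support condition for intersection complexes gives
\begin{equation}\label{eq:neg}
H^k(\cG)_x=0\qquad\text{for }k\ge0.
\end{equation}
Let $U$ be the space of linear forms on $D$ that vanish on $D^+$. On $\Sigma\times U$ put
\[
f(s,\eta)=\eta(s-x),\qquad\mathcal F=\cG\boxtimes\C_U[\dim U].
\]
Let $\eta_0$ be the restriction of $y$ to $D$. It lies in $U$, because $y$ is self-adjoint.

We show that near $(x,\eta_0)$ the sheaf $\Phi_f\mathcal F$ is supported on $\{x\}\times U$. Suppose that its stalk at $(s,\eta)$ is nonzero. The singular support of $\mathcal F$ has zero component along $U$, so $s\in\Sigma^+$. Also, $(s,\eta)$ lies in the singular support of $\cG$. The singular support of $\IC_\cO$ is contained in $\Lambda$, and $\Sigma$ is transversal to the orbits. So by \cite[Proposition 5.4.13]{KS} there is $y'\in Y$ with
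\[
[s,y']=0,\qquad y'|_D=\eta.
\]
Choose a subspace $\mathfrak c\subset\operatorname{Lie}\sG$ such that $X=[\mathfrak c,s]\oplus D$ for all $s$ near $x$. The form $y'$ vanishes on $[\mathfrak c,s]$. Hence it is unique, and it tends to $y$ as $(s,\eta)$ tends to $(x,\eta_0)$. Since $s^*=-s$ and $\eta\in U$, the adjoint $y'^*$ satisfies the same two conditions. By uniqueness $y'^*=y'$. Thus $(s,y')$ is a point of $Z$ close to $(x,y)$. By hypothesis it lies in $Z_\pi$, and so $s\in\Sigma\cap\cO_\pi=\{x\}$.

Near $(x,\eta_0)$, therefore, $\Phi_f\mathcal F$ is a perverse sheaf on the manifold $\{x\}\times U$. For a general $\eta$ near $\eta_0$, its stalk at $(x,\eta)$ is concentrated in degree $-\dim U$.

The function $f$ vanishes on $\Sigma^+\times U$. So the map $R\Gamma_{\Sigma^+\times U}\mathcal F\to\mathcal F$ factors through $R\Gamma_{\{\operatorname{Re}f\ge0\}}\mathcal F$. Take stalks at $(x,\eta)$ and shift by $-\dim U$. This factors the last arrow of \eqref{eq:sp} as
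\[
H^k(R\Gamma_{\Sigma^+}\cG)_x\longrightarrow H^{k-\dim U}(\Phi_f\mathcal F)_{(x,\eta)}\longrightarrow H^k(\cG)_x .
\]
The middle group is zero for $k\ne0$. The last group is zero for $k=0$, by \eqref{eq:neg}. So the composite is zero for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Group the cuspidal support into self-dual lines and pairs of distinct dual lines. This decomposes $\lambda$ orthogonally, and it decomposes $\pi$, $Z$ and $Z_\pi$ as products. Each factor of $Z_\pi$ has nonempty interior. On a self-dual line, the factor of $\pi$ has a Shalika period by Proposition \ref{prop:vanish} and Theorem \ref{thm:criterion}. On a pair of dual lines, the factor is self-dual, so it has a Shalika period by Lemma \ref{lem:reduction}(2). Now apply Lemma \ref{lem:reduction}(1) and Proposition \ref{prop:known}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
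(1) The set $Z_\pi$ is a vector bundle over the $\sK$-orbit $\cO_\pi\cap X^+$. Skew-adjoint and self-adjoint matrices form the symmetric and the exterior square of $\C^{2n}$. So $\dim\sK_x$ is the order of the pole of $L(s,\pi,\mathrm{Sym}^2)$ at $0$, and the rank of the bundle is the order of the pole of $L(s,\pi,\wedge^2)$ at $1$. Thus
\[
\dim Z_\pi=\dim\sK+d(\pi).
\]
Suppose that $Z_\pi$ has empty interior. Since $\sK$ permutes its components transitively, it lies in the boundary of some $Z_{\pi'}$. Then $d(\pi')>d(\pi)$ and $\cO_\pi\subset\overline{\cO_{\pi'}}$. The inclusion means that $\pi'$ is a subquotient of the standard module of $\pi$; see \cite[Theorem 7.1]{Ze} and \cite[Chapter 8]{CG}. This contradicts the hypothesis.

(2) The components of $\Lambda$ are the closures of the conormal bundles of the orbits. So near a regular point the orbit of the first coordinate is constant, and such a point of $Z_\pi$ is interior.
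\end{proof}

We can prove the converse of Theorem \ref{thm:main} under a smoothness hypothesis.

\begin{prop}\label{prop:converse}
Let $\pi\ne\pi'$ be supported on a self-dual line, with $\emptyset\neq Z_\pi\subset\overline{Z_{\pi'}}$. If $\overline{\cO_{\pi'}}$ is smooth along $\cO_\pi$, then $\pi$ has no Shalika period.
\end{prop}

\begin{proof}
Let $x\in\cO_\pi^+$, and let $\Gamma$ be the germ of $\overline{\cO_{\pi'}}\cap\Sigma$ at $x$. It is smooth. By hypothesis, every $y$ with $(x,y)\in Z$ is conormal to $\overline{\cO_{\pi'}}$ at $x$. The restrictions of these $y$ to $D$ are all the linear forms vanishing on $D^+$, so $T_x\Gamma\subset D^+$. The involution $s\mapsto-s^*$ thus acts trivially on $T_x\Gamma$, and hence on $\Gamma$. So $\Gamma\subset\Sigma^+$, and the last arrow of \eqref{eq:sp} is an isomorphism for $\IC_{\cO_{\pi'}}$. The class $m_{\cO_{\pi'}}$ is nonzero at every point of $\Gamma\cap\cO_{\pi'}$, so its germ at $x$ is nonzero. Therefore $c_x(\cO_{\pi'})\ne0$, and Theorem \ref{thm:criterion} applies.
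\end{proof}

\subsection{Examples}

We regard points of $\Lambda$ as modules over the preprojective algebra, and we work on a self-dual line. For a module $N=(\sV,x,y)$ put $N^\dagger=(\sV^*,-{}^tx,{}^ty)$.

\begin{cor}\label{cor:double}
Let $N$ be a regular point whose first coordinate defines the parameter $\phi$. If $\Ext^1(N,N^\dagger)=\Ext^1(N^\dagger,N)=0$, then the irreducible representation with parameter $\phi\oplus\phi^\vee$ has a Shalika period and a linear period.
\end{cor}

\begin{proof}
For the hyperbolic form, $N\oplus N^\dagger$ is a point of $Z$. We show that it is regular, following \cite{CBS}. Let $\C^\times$ act by scalars on $N$ and trivially on $N^\dagger$. Intersect $\Lambda$ with a $\C^\times$-stable affine slice to the orbit of $N\oplus N^\dagger$. The tangent space of the intersection embeds in $\Ext^1(N\oplus N^\dagger,N\oplus N^\dagger)$, on which $\C^\times$ acts trivially. So $\C^\times$ acts trivially on the germ of the intersection. Hence every nearby module is isomorphic to a direct sum of modules near $N$ and $N^\dagger$. These two points are regular, so the orbit of the first coordinate is constant near $N\oplus N^\dagger$. Apply Corollary \ref{cor:main}(2).
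\end{proof}

\begin{exa}
Let $I=\frac12+\Z$. Let $\mathfrak n$ be the sum of the five segments
\[
\Delta_1=[-\tfrac12,\tfrac72],\quad\Delta_2=[\tfrac12,\tfrac52],\quad\Delta_0=[-\tfrac32,\tfrac32],\quad\Delta_1^\vee,\quad\Delta_2^\vee,
\]
and let $x$ be the corresponding operator. An operator $y$ of degree $-1$ that commutes with $x$ has eight coordinates,
\[
p_j:\Delta_j\to\Delta_0,\qquad q_k:\Delta_0\to\Delta_k^\vee,\qquad c_{kj}:\Delta_j\to\Delta_k^\vee\qquad(j,k=1,2).
\]
For general $y$ put $t(y)=\sum_{j,k}(-1)^{j+k}c_{kj}/(q_kp_j)$.

Let $y$ and $y'$ be two such operators, rescaled so that all $p_j$ and $q_k$ equal $1$. Consider the map $g\mapsto y'g-gy$ on the operators of degree zero that commute with $x$. Diagonal $g$ give arbitrary values of the coordinates $p_j$ and $q_k$. The maps $\Delta_j\to\Delta_0$ and $\Delta_0\to\Delta_k^\vee$ give the hyperplane $\sum(-1)^{j+k}c_{kj}=0$ in the remaining four coordinates. The identity gives $c'-c$. So the map is surjective if and only if $t(y)\ne t(y')$. When it is surjective in both orders, the $\Ext^1$ groups between $(x,y)$ and $(x,y')$ vanish \cite[\S9]{AL}.

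Changing signs in alternate degrees gives $N^\dagger\cong(\sV^*,{}^tx,-{}^ty)$, so $\dagger$ sends $t$ to $-t$. By Corollary \ref{cor:double}, the Langlands quotient $\mathrm L(2\mathfrak n)$ has a Shalika period and a linear period, for every self-dual cuspidal $\rho$.

This does not follow by inducing periods from $\mathrm L(\mathfrak n)$. Taking $y'=y$ shows that the component of $\mathfrak n$ has no open orbit. So $\mathrm L(\mathfrak n)\times\mathrm L(\mathfrak n)$ is reducible \cite[Theorem 1.2]{LM1}, and $\mathrm L(2\mathfrak n)$ is a proper subquotient of it. If $\rho$ is symplectic, then the parameter of $\mathrm L(\mathfrak n)$ is not symplectic, and $\mathrm L(\mathfrak n)$ has neither period.
\end{exa}

\end{document}
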